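\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[letterpaper,textwidth=6.13in,textheight=8.48in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dep}{dep}
\title[Duality for finite multiple \(T\)-values by differentiation]{Duality for finite multiple \(T\)-values\\ by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Raghava's cut formula shows that a finite multiple \(T\)-value and the value at the reversed Hoffman dual index differ by an explicit sum of products. We give a short proof, valid for every odd prime \(p\) and every index. We differentiate one sum of products of truncated polylogarithms, taken at \(x\) and at \((1-x)/(1+x)\). The cut formula is the statement that the coefficient of \(x^{p-1}\) in this derivative is zero. The argument uses a finite geometric series, the product and chain rules, and the identity \((1\pm x)^p=1\pm x^p\).
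\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite \texorpdfstring{\(T\)}{T}-values}
Throughout, \(p\) is an odd prime. An index is a tuple \(s=(s_1,\ldots,s_d)\) of positive integers, with depth \(\dep(s)=d\) and weight \(|s|=s_1+\cdots+s_d\). We study the sums
\begin{equation}\label{eq:T}
 T_p(s)=2^d\!\!\!\sum_{\substack{p>n_1>\cdots>n_d>0\\ n_j\equiv d-j+1\bmod 2}}
 \frac{1}{n_1^{s_1}\cdots n_d^{s_d}}\quad\in\Fp .
\end{equation}
These are the finite versions, considered by Zhao \cite{Zhao}, of the multiple \(T\)-values of Kaneko and Tsumura \cite{KT}.

The real \(T\)-values obey the same duality as multiple zeta values \cite[Theorem~3.1]{KT}. For finite multiple zeta values the corresponding result is Hoffman's duality \cite{Hoffman}. Cheng and Zhao \cite{CZ} established dualities for several families of the sums \eqref{eq:T} and proposed two more families in \cite[Conjecture~4.9]{CZ}. Raghava \cite{Raghava} settled the finite part of that conjecture by finding a formula that applies to all indices. The purpose of this note is to give a simpler proof of his formula.

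\subsection{The statement}
Spell out each entry of a nonempty index \(s\) as \(1+\cdots+1\). The result is a row of \(|s|\) ones with \(|s|-1\) separators, each a plus sign or a comma. Reading the row backwards and replacing every separator by one of the other kind produces an index \(s^*\), the reversed Hoffman dual of \(s\). Deleting the \(i\)th separator breaks the row into a head \(h_i\) and a tail \(t_i\). For instance, \(s=(2,2)\) has the row \(1+1,1+1\), so that \(s^*=(1,2,1)\), \(h_3=(2,1)\) and \(t_3=(1)\).

\begin{theorem}[{Raghava \cite[Theorem~1.1]{Raghava}}]\label{thm:cut}
Let \(p\) be an odd prime and \(s\) a nonempty index. Then
\begin{equation}\label{eq:cut}
 T_p(s)-T_p(s^*)=
 \sum_{\substack{i\ {\rm comma}\\ \dep(t_i)\ {\rm even}}}T_p(h_i^*)T_p(t_i)
 -
 \sum_{\substack{i\ {\rm plus}\\ \dep(h_i^*)\ {\rm even}}}T_p(h_i^*)T_p(t_i),
\end{equation}
where \(i\) runs over the separators \(1\le i<|s|\) of the indicated kind.
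\end{theorem}

No bound on the weight or the depth in terms of \(p\) is assumed. The two finite families of Cheng and Zhao are derived in \cite[Sections~3.3 and~4]{Raghava} from \eqref{eq:cut}, power sums over \(\Fp^\times\), and the substitution \(n\mapsto p-n\). Those derivations can therefore be based on the proof below. We do not revisit the triple sum formulas of \cite[Section~5]{Raghava}.

\subsection{The method and its sources}
The only earlier proof of Theorem~\ref{thm:cut} that we know is in \cite[Sections~2 and~3]{Raghava}. It substitutes \(x=\tanh(u/2)\) in a generating series over \(\mathbb Q\), checks \(p\)-integrality, and expands the reduction in a basis of truncated exponentials. It then computes two integral operators and an evaluation functional in that basis, recognizes certain operator products as dual \(T\)-values, and telescopes.

Our proof needs none of these constructions. It stays in characteristic \(p\) and works with the polynomial obtained by inserting \(x^{n_1}\) in \eqref{eq:T}. The dual values are present from the start, as values of these polynomials at \(y=(1-x)/(1+x)\) when \(x=0\). Every term of \eqref{eq:cut}, including the two on the left, comes from the last term of a finite geometric series.

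The ingredients have the following origins. The substitution \(x\mapsto y\) is the one by which Kaneko and Tsumura prove duality for real \(T\)-values \cite{KT}. The differential equations of the untruncated series come from their integral representation, and are also used in \cite[Lemma~2.3]{Raghava}. The sum that we differentiate is a truncated level-two form of the H\"older convolution of Borwein, Bradley, Broadhurst and Lison\v ek \cite[Section~7]{BBBL}. That such convolutions can be proved by integration by parts is noted in \cite{BBK}. Polylogarithms truncated at \(p\) are studied by Kontsevich, Elbaz-Vincent and Gangl \cite{EG}, and in higher depth by Sakugawa and Seki \cite{SS}. Passing along the index one separator at a time is a feature of the proof in \cite{Raghava} and of the connected sums of Seki and Yamamoto \cite{SY}. Coefficients of degree \(p-1\) also play a central part in \cite{Raghava}, and their vanishing on derivatives is used there in Lemma~5.5 for another purpose. Our contribution is the observation that \eqref{eq:cut} is a single coefficient of the derivative of the truncated convolution. No result from these papers is assumed.

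Section~2 computes the derivatives of the truncated polynomials. Section~3 proves Theorem~\ref{thm:cut} and works through an example.

\section{Truncated polylogarithms and their derivatives}

\subsection{The variable \texorpdfstring{\(x\)}{x}}
For a nonempty index \(s\) of depth \(d\), put
\[
 P_s(x)=2^d\!\!\!\sum_{\substack{p>n_1>\cdots>n_d>0\\ n_j\equiv d-j+1\bmod 2}}
 \frac{x^{n_1}}{n_1^{s_1}\cdots n_d^{s_d}}\quad\in\Fp[x].
\]
This polynomial has no constant term, its degree is less than \(p\), and \(P_s(1)=T_p(s)\). The empty index has depth zero, and we set \(\varnothing^*=\varnothing\), \(P_\varnothing=1\) and \(T_p(\varnothing)=1\). Let \(\eps(s)\) be \(1\) when \(\dep(s)\) is even and \(0\) when it is odd. The two ways to extend a row on the left are
\[
 (1+s)=(s_1+1,s_2,\ldots,s_d),\qquad (1,s)=(1,s_1,\ldots,s_d).
\]
The first is used only for nonempty \(s\), while \((1,\varnothing)=(1)\).

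\begin{lemma}\label{lem:derivative}
We have
\begin{equation}\label{eq:dx}
 \frac{d}{dx}P_{(1+s)}(x)=\frac{P_s(x)}{x},\qquad
 \frac{d}{dx}P_{(1,s)}(x)=\frac{2}{1-x^2}\Bigl(P_s(x)-T_p(s)\,x^{p-\eps(s)}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The first formula is termwise differentiation. For the second, write \(P_s(x)=\sum_n c_nx^n\), where \(0\le n<p\) and \(n\equiv\dep(s)\pmod 2\). By definition,
\[
 P_{(1,s)}(x)=2\sum_n c_n\sum_{\substack{n<m<p\\ m\not\equiv n\bmod 2}}\frac{x^m}{m}.
\]
The inner sum stops at \(m=p-1-\eps(s)\), so its derivative is
\[
 x^n+x^{n+2}+\cdots+x^{p-2-\eps(s)}=\frac{x^n-x^{p-\eps(s)}}{1-x^2}.
\]
This includes the case \(n=p-1\), where both sides are zero. Now use \(\sum_n c_n=T_p(s)\).
\end{proof}

\subsection{The variable \texorpdfstring{\(y\)}{y}}
From now on we expand rational functions in powers of \(x\) over \(\Fp\). A prime denotes \(d/dx\), and \([x^n]\) denotes the coefficient of \(x^n\). The series \(y=(1-x)/(1+x)\) has constant term \(1\). From \(y'=-2/(1+x)^2\) and \(1-y^2=4x/(1+x)^2\) we get
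\[
 \frac{y'}{y}=-\frac{2}{1-x^2},\qquad \frac{2y'}{1-y^2}=-\frac1x .
\]
The chain rule therefore turns \eqref{eq:dx} into
\begin{equation}\label{eq:dy}
 \frac{d}{dx}P_{(1+s)}(y)=-\frac{2P_s(y)}{1-x^2},\qquad
 \frac{d}{dx}P_{(1,s)}(y)=-\frac1x\Bigl(P_s(y)-T_p(s)\,y^{p-\eps(s)}\Bigr).
\end{equation}
Since \(y^p=(1-x^p)/(1+x^p)\), we also have
\begin{equation}\label{eq:frob}
 y^p\equiv1,\qquad y^{p-1}\equiv\frac{1+x}{1-x}=1+2x+2x^2+\cdots\pmod{x^p}.
\end{equation}

\section{The cut formula}

\subsection{Proof of Theorem~\ref{thm:cut}}
\begin{proof}
Let \(w=|s|\). Add a plus sign, numbered \(0\), before the row of \(s\), and a comma, numbered \(w\), after it. Their heads and tails are \(h_0=t_w=\varnothing\) and \(t_0=h_w=s\). Put also \(t_{-1}=(1+s)\) and \(h_{w+1}=(s_1,\ldots,s_d,1)\). The operation \(*\) reverses a row and exchanges its separators, so for \(0\le i\le w\),
\begin{equation}\label{eq:step}
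 \begin{aligned}
 t_{i-1}&=(1,t_i), & h_{i+1}^*&=(1+h_i^*) &&\text{if \(i\) is a comma},\\
 t_{i-1}&=(1+t_i), & h_{i+1}^*&=(1,h_i^*) &&\text{if \(i\) is a plus sign}.
 \end{aligned}
\end{equation}
Define
\[
 F_i=P_{h_i^*}(y),\qquad G_i=P_{t_i}(x),\qquad
 H=\sum_{i=0}^{w+1}F_i\,G_{i-1}\in\Fp[[x]].
\]
As \(F_0=G_w=1\), the product rule gives
\[
 H'=\sum_{i=0}^{w}\Delta_i,\qquad \Delta_i=F_i\,G_{i-1}'+F_{i+1}'\,G_i .
\]
We compute \(\Delta_i\) from \eqref{eq:step}, \eqref{eq:dx} and \eqref{eq:dy}. For both kinds of separator the multiples of \(F_iG_i\) cancel.

If \(i\) is a comma, then
\[
 \Delta_i=\frac{2F_i}{1-x^2}\Bigl(G_i-T_p(t_i)\,x^{p-\eps(t_i)}\Bigr)-\frac{2F_iG_i}{1-x^2}
 =-2T_p(t_i)\,x^{p-\eps(t_i)}\,\frac{F_i}{1-x^2}.
\]
The last factor is a power series with constant term \(P_{h_i^*}(1)=T_p(h_i^*)\). Hence
\begin{equation}\label{eq:comma}
 [x^{p-1}]\Delta_i=-2\eps(t_i)\,T_p(h_i^*)\,T_p(t_i).
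\end{equation}

If \(i\) is a plus sign, then
\[
 \Delta_i=\frac{F_iG_i}{x}-\frac{G_i}{x}\Bigl(F_i-T_p(h_i^*)\,y^{p-\eps(h_i^*)}\Bigr)
 =T_p(h_i^*)\,y^{p-\eps(h_i^*)}\,\frac{G_i}{x}.
\]
Here \(t_i\) is nonempty, so \(G_i/x\) is a polynomial of degree at most \(p-2\) whose coefficients add up to \(T_p(t_i)\). By \eqref{eq:frob}, the coefficients of \(x,x^2,\ldots,x^{p-1}\) in \(y^{p-\eps(h_i^*)}\) all equal \(2\eps(h_i^*)\). Hence
\begin{equation}\label{eq:plus}
 [x^{p-1}]\Delta_i=2\eps(h_i^*)\,T_p(h_i^*)\,T_p(t_i).
\end{equation}

Finally, \([x^{p-1}]H'=p\,[x^p]H=0\). Adding \eqref{eq:comma} and \eqref{eq:plus} over \(0\le i\le w\) and dividing by \(2\), we obtain
\[
 \sum_{\substack{0\le i<w\\ i\ {\rm plus}}}\eps(h_i^*)\,T_p(h_i^*)\,T_p(t_i)
 =\sum_{\substack{0<i\le w\\ i\ {\rm comma}}}\eps(t_i)\,T_p(h_i^*)\,T_p(t_i).
\]
The term \(i=0\) on the left is \(T_p(s)\), and the term \(i=w\) on the right is \(T_p(s^*)\). This is \eqref{eq:cut}.
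\end{proof}

\subsection{An example}
For \(s=(2,2)\) the five contributions are as follows. The last column is computed directly from \eqref{eq:T}.
\[
 \begin{array}{c|c|c|c|c|c}
 i&\text{separator}&h_i^*&t_i&[x^{p-1}]\Delta_i&p=5\\ \hline
 0&\text{plus}&\varnothing&(2,2)&2T_p(2,2)&2\\
 1&\text{plus}&(1)&(1,2)&0&0\\
 2&\text{comma}&(1,1)&(2)&0&0\\
 3&\text{plus}&(2,1)&(1)&2T_p(2,1)T_p(1)&1\\
 4&\text{comma}&(1,2,1)&\varnothing&-2T_p(1,2,1)&2
 \end{array}
\]
Their sum vanishes, which says that \(T_p(2,2)=T_p(1,2,1)-T_p(2,1)T_p(1)\).

\end{document}
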